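# A short proof of the two-relaxation-times limit for scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aregba-Driollet and Bellotti proved that a kinetic system with two relaxation times is globally well posed and converges to the entropy solution of a scalar conservation law. Their proof goes through a lattice Boltzmann scheme for BV data, with a second argument for bounded data. We give one short, direct proof for all bounded data. A single contraction mapping produces the global solution together with its bounds. A single inequality, applied to translates and to constants, gives compactness and the entropy condition. No discretization, comparison principle, regularization of the data, or estimate of the distance to equilibrium is needed.

## 1. The theorem

Fix a flux $\varphi\in C^1(\mathbb R)$, a compact interval $I=[\alpha,\beta]$ and a measurable function $u^\circ:\mathbb R\to I$. Put

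$$X=C([0,\infty);L^1_{\rm loc}(\mathbb R))\cap L^\infty((0,\infty)\times\mathbb R).$$

As usual, convergence in $C([0,\infty);L^1_{\rm loc})$ means convergence in $C([0,T];L^1(-R,R))$ for all $T,R>0$. Differential equations and inequalities are understood in distributions on $(0,\infty)\times\mathbb R$.

An *entropy solution* of $\partial_tU+\partial_x\varphi(U)=0$ with datum $u^\circ$ is a function $U\in X$ such that $U(0)=u^\circ$ and

$$\partial_t|U-\kappa|+\partial_x\big[\operatorname{sgn}(U-\kappa)\,(\varphi(U)-\varphi(\kappa))\big]\le0\qquad\text{for all }\kappa\in\mathbb R. \tag{1}$$

Fix $\lambda>0$ and $L\in(0,\frac12]$. The velocities are $c_0=0$ and $c_\pm=\pm\lambda$. The equilibria are

$$M_0(u)=(1-2L)u,\qquad M_\pm(u)=Lu\pm\frac{\varphi(u)}{2\lambda}.$$

For $f=(f_0,f_+,f_-)$ write $u=f_0+f_++f_-$. Given positive relaxation times $\varepsilon=(\varepsilon_a,\varepsilon_s)$, the two-relaxation-times (TRT) problem is

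$$(\partial_t+c_i\partial_x)f_i=G_i(f)\quad(i=0,+,-),\qquad f(0)=M(u^\circ), \tag{2}$$

where

$$\begin{aligned}
G_0(f)&=\frac{M_0(u)-f_0}{\varepsilon_s},\\
G_\pm(f)&=\frac12\Big(\frac1{\varepsilon_s}+\frac1{\varepsilon_a}\Big)(M_\pm(u)-f_\pm)+\frac12\Big(\frac1{\varepsilon_s}-\frac1{\varepsilon_a}\Big)(M_\mp(u)-f_\mp).
\end{aligned}$$

Set $r=\varepsilon_a/\varepsilon_s$ and $\nu=\max_I|\varphi'|/\lambda$. The hypothesis is

$$\begin{cases}\nu\le1&\text{if }L=\frac12,\\[2pt] \nu\le\min\{2rL,\ 1-r(1-2L)\}&\text{if }L<\frac12.\end{cases} \tag{H}$$

**Theorem.**

**(i)** *Under* (H), *problem* (2) *has exactly one solution $f^\varepsilon\in X^3$. It satisfies $M(\alpha)\le f^\varepsilon\le M(\beta)$ componentwise.*

**(ii)** *Let $\varepsilon\to(0,0)$ through pairs satisfying* (H). *Then $f^\varepsilon\to M(U)$, and hence $u^\varepsilon\to U$, in $C([0,\infty);L^1_{\rm loc})$. Here $U$ is the unique entropy solution with datum $u^\circ$.*

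## 2. Previous results and what is new

### Previous results

The case $\varepsilon_a=\varepsilon_s$ is a discrete BGK model, for which convergence is due to Natalini [9]. The two-velocity case $L=\frac12$ goes back to [8]. Related $L^1$-contractive models were treated by Perthame and Tadmor [10], Katsoulakis and Tzavaras [6], and Portilheiro and Tzavaras [11].

For two relaxation times the result is due to Aregba-Driollet and Bellotti [1], and theirs is the only proof I know. They take $I=[-\|u^\circ\|_\infty,\|u^\circ\|_\infty]$ and assume (H). They prove existence, uniqueness and convergence along subsequences in two settings:

- [1, Theorem 1] assumes $u^\circ\in L^1\cap L^\infty\cap BV$.
- [1, Theorem 2] assumes $u^\circ\in L^\infty$ and, in addition, $L\ge1-1/r$ when $r>1$.

### What is new

The theorem above contains both results and drops the additional condition. For example, it covers bounded data when $L=\frac25$, $r=2$ and $\nu=\frac12$. This gain is modest, since the computation in [1, §6] really requires only $L\ge\frac12(1-1/r)$, which (H) implies.

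The main contribution is the proof. It rests on two observations, which also remove steps from the classical BGK argument.

1. For large $k$, the map $f\mapsto f+G(f)/k$ preserves the box $[M(\alpha),M(\beta)]$. Duhamel's formula is then a convex combination, so the solution can be constructed inside the box for all times at once.
2. Comparison with constants on small cones gives a modulus of continuity in time for the *whole vector* $f^\varepsilon$. It is uniform in $\varepsilon$ and holds for every bounded datum. Compactness therefore needs no information on the distance to equilibrium. The limit is at equilibrium simply because $\varepsilon$ times a derivative of a bounded function tends to zero in distributions.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Existence and bounds, BV data | Build a scheme, prove it monotone, let $\Delta t\to0$ | One contraction mapping |
| Existence and bounds, bounded data | Local existence, blow-up alternative and comparison principle from [5, 9]; truncated equilibria | The same mapping |
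| Compactness | Discrete BV and time estimates from [2] | Inequality (10) below |
| The limit is at equilibrium | A recursion for the distance to equilibrium, following [3] | Multiply the equations by $\varepsilon_a,\varepsilon_s$ |
| Entropy condition | Discrete entropy inequality from [2], then two limits | Inequality (9) with a constant |
| Convergence for bounded data | Regularize and reduce to the BV theorem | No further step |

### Credit for the ingredients

The individual devices are classical.

- Adding $kf$ to both sides is standard in monotone iteration [12], and Duhamel's formula is the usual tool for BGK models [10].
- The sign conditions in Step 1 are those of [1, §2]. The map $P$ there is a TRT collision map as in [2], and its contractivity is an instance of the Crandall–Tartar principle [4].
- Inequalities like (9), and their use with translates, are standard for monotone relaxation systems [5, 6, 8, 9].
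- The cone argument comes from Kruzhkov [7], and the choice $\kappa=u^\circ(y)$ in Step 4 is borrowed from his doubling of variables.

All of these steps are carried out in full below.

## 3. Proof

### Tools

We use Banach's fixed point theorem, Gronwall's lemma, the Arzelà–Ascoli theorem and the following three standard facts. None of them concerns relaxation systems.

*Kruzhkov's uniqueness theorem* [7]. For $\varphi\in C^1$ and $u^\circ\in L^\infty$ there is at most one entropy solution. As in [1], this serves only to identify the limit.

*The Kolmogorov–Riesz criterion.* A bounded subset of $L^\infty(\mathbb R)$ is relatively compact in $L^1_{\rm loc}$ if $g(\cdot+z)\to g$ in $L^1_{\rm loc}$ as $z\to0$, uniformly over its elements $g$.

*Linear transport.* Let $c\in\mathbb R$ and $k\ge0$, and let $g^\circ$ and $S$ be bounded and measurable. The problem $(\partial_t+c\partial_x+k)g=S$, $g(0)=g^\circ$, has exactly one solution in $X$, namely

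$$g(t,x)=e^{-kt}g^\circ(x-ct)+\int_0^te^{-ks}S(t-s,x-cs)\,ds. \tag{3}$$

This solution satisfies

$$(\partial_t+c\partial_x+k)|g|\le|S|. \tag{4}$$

Indeed, in the variables $(t,y)=(t,x-ct)$ the equation is a linear ODE in $t$. Its solution is Lipschitz in $t$ for almost every $y$, and the chain rule gives (4).

For $f\in\mathbb R^3$ we write $|f|=|f_0|+|f_+|+|f_-|$.

### Step 1. Algebra

In terms of $v=\lambda(f_+-f_-)$ and $w=f_++f_-$,

$$G_0=\frac{w-2Lu}{\varepsilon_s},\qquad G_\pm=\frac{2Lu-w}{2\varepsilon_s}\pm\frac{\varphi(u)-v}{2\lambda\varepsilon_a}. \tag{5}$$

In particular $\sum_iG_i=0$, and $G(M(\kappa))=0$ for every $\kappa$.

If $L=\frac12$, then (2) gives $\partial_tf_0=-f_0/\varepsilon_s$ and $f_0(0)=0$. Every solution thus has $f_0=0$ and $w=u$, and the terms of (5) containing $\varepsilon_s$ vanish. The set of solutions does not depend on $\varepsilon_s$, so we may take $\varepsilon_s=\varepsilon_a$. Hence in all cases we may assume

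$$\nu\le2rL\qquad\text{and}\qquad\nu\le1-r(1-2L). \tag{6}$$

Averaging these two inequalities with weights $1-2L$ and $2L$ gives $\nu\le2L$. So each $M_i$ is nondecreasing on $I$. Since $\sum_iM_i(p)=p$ and $\sum_ic_iM_i(p)=\varphi(p)$, for $p,q\in I$ we get

$$|M(p)-M(q)|=|p-q|,\qquad\sum_ic_i|M_i(p)-M_i(q)|=\operatorname{sgn}(p-q)\,(\varphi(p)-\varphi(q)). \tag{7}$$

Let $Q=\{f\in\mathbb R^3:M(\alpha)\le f\le M(\beta)\}$. This box does not depend on $\varepsilon$. It contains $M(I)$, and $f\in Q$ implies $u\in I$. With $\theta=\varphi'(u)/\lambda$, the off-diagonal derivatives of $G$ are

$$\frac{\partial G_0}{\partial f_\pm}=\frac{1-2L}{\varepsilon_s},\qquad
\frac{\partial G_\pm}{\partial f_0}=\frac{2rL\pm\theta}{2\varepsilon_a},\qquad
\frac{\partial G_\pm}{\partial f_\mp}=\frac{1-r(1-2L)\pm\theta}{2\varepsilon_a}.$$

By (6), they are nonnegative on $Q$. Choose $k=k(\varepsilon)>0$ so large that $k+\partial G_i/\partial f_i\ge0$ on $Q$ for each $i$, and put

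$$P(f)=f+G(f)/k.$$

On the convex set $Q$, the Jacobian of $P$ has nonnegative entries and each of its columns sums to $1$. So on $Q$ the map $P$ preserves order and is $1$-Lipschitz. It also fixes the corners $M(\alpha)$ and $M(\beta)$. Therefore

$$P(Q)\subset Q,\qquad|P(f)-P(g)|\le|f-g|\quad\text{for }f,g\in Q. \tag{8}$$

The equations in (2) now read $(\partial_t+c_i\partial_x+k)f_i=kP_i(f)$.

### Step 2. Existence and uniqueness

The measurable maps $f:(0,\infty)\times\mathbb R\to Q$, modulo null sets, form a complete metric space under

$$d(f,g)=\operatorname*{ess\,sup}_{t,x}\ e^{-3kt}|f(t,x)-g(t,x)|.$$

Define

$$(\Phi f)_i(t,x)=e^{-kt}M_i(u^\circ(x-c_it))+\int_0^tke^{-ks}P_i\big(f(t-s,x-c_is)\big)\,ds.$$

We have $e^{-kt}+\int_0^tke^{-ks}\,ds=1$. By (8), the right side is thus an average of numbers in $[M_i(\alpha),M_i(\beta)]$, so $\Phi f$ takes values in $Q$. Estimating each of the three components by (8) gives

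$$d(\Phi f,\Phi g)\le3\,d(f,g)\int_0^\infty ke^{-4ks}\,ds=\tfrac34\,d(f,g).$$

So $\Phi$ has a fixed point $f^\varepsilon$. By (3), it belongs to $X^3$ and solves (2).

Now let $f,g\in X^3$ be any two solutions of (2), not necessarily with values in $Q$. They are bounded and $G$ is locally Lipschitz. Formula (3) with $k=0$ therefore gives

$$\|f(t)-g(t)\|_\infty\le C\int_0^t\|f(s)-g(s)\|_\infty\,ds,$$

and $f=g$ by Gronwall's lemma. This proves (i).

### Step 3. The basic inequality

Let $f,g\in X^3$ take values in $Q$ and solve the differential equations in (2), with arbitrary initial values. By (4),

$$(\partial_t+c_i\partial_x+k)|f_i-g_i|\le k\,|P_i(f)-P_i(g)|.$$

Summing over $i$ and using (8), we obtain

$$\partial_t|f-g|+\partial_x\sum_ic_i|f_i-g_i|\le0. \tag{9}$$

Integrated over a cone, this says that for all $y\in\mathbb R$ and $R,T>0$,

$$\int_{|x-y|<R}|f-g|(T,x)\,dx\le\int_{|x-y|<R+\lambda T}|f-g|(0,x)\,dx. \tag{10}$$

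To check (10), let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,R+\lambda T]$ and to $0$ near $+\infty$. The function $\psi=\chi(|x-y|+\lambda t)$ is smooth on $[0,T]\times\mathbb R$. It satisfies $(\partial_t+c_i\partial_x)\psi\le0$, because $|c_i|\le\lambda$. By (9), the continuous function $t\mapsto\int|f-g|\,\psi\,dx$ is nonincreasing on $[0,T]$. Letting $\chi$ decrease to the indicator of $(-\infty,R+\lambda T]$ gives (10).

Neither (9) nor (10) contains $\varepsilon$ or $k$. We apply them with $f=f^\varepsilon$, taking for $g$ either a translate of $f$ or a constant $M(\kappa)$ with $\kappa\in I$.

### Step 4. Compactness

Write

$$\|g\|_R=\int_{-R}^R|g|\,dx,\qquad\omega_R(\delta)=\sup_{|z|\le\delta}\|u^\circ(\cdot+z)-u^\circ\|_R.$$

For each $R$, $\omega_R(\delta)\to0$ as $\delta\to0$, because $u^\circ\in L^1_{\rm loc}$.

*Space.* Take $g(t,x)=f(t,x+z)$ in (10) and use (7):

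$$\|f(t,\cdot+z)-f(t)\|_R\le\omega_{R+\lambda t}(|z|). \tag{11}$$

*Time.* Let $h>0$, $\delta=\lambda h$ and $\kappa\in I$. By (7),

$$|f(h,x)-f(0,x)|\le|f(h,x)-M(\kappa)|+|u^\circ(x)-\kappa|.$$

Integrate over $|x-y|<\delta$, and apply (10) with $g=M(\kappa)$ to the first term:

$$\int_{|x-y|<\delta}|f(h,x)-f(0,x)|\,dx\le2\int_{|z|<2\delta}|u^\circ(y+z)-\kappa|\,dz.$$

Now choose $\kappa=u^\circ(y)$ and integrate over $|y|<R+\delta$. On the left, each $x\in(-R,R)$ is counted for a set of $y$ of length $2\delta$. Hence

$$2\delta\,\|f(h)-f(0)\|_R\le8\delta\,\omega_{R+\delta}(2\delta).$$

Finally, (10) with $g(t,x)=f(t+h,x)$ carries this bound to all times:

$$\|f(t+h)-f(t)\|_R\le\|f(h)-f(0)\|_{R+\lambda t}\le4\,\omega_{R+\lambda(t+h)}(2\lambda h). \tag{12}$$

The functions $f^\varepsilon(t)$ take values in $Q$. By (11) and the Kolmogorov–Riesz criterion, for each $t$ they lie in a compact subset of $(L^1_{\rm loc})^3$ independent of $\varepsilon$. By (12), they are equicontinuous in $t$. The Arzelà–Ascoli theorem shows that the family $(f^\varepsilon)$ is relatively compact in $C([0,\infty);L^1_{\rm loc})^3$.

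### Step 5. The limit

Suppose $f^\varepsilon\to\bar f$ in this space along a sequence $\varepsilon\to(0,0)$. Let $\bar u,\bar v,\bar w$ be the moments of $\bar f$. Then $\bar u\in X$ takes values in $I$, and $\bar u(0)=u^\circ$. By (2) and (5),

$$\varphi(u^\varepsilon)-v^\varepsilon=\varepsilon_a\big(\partial_tv^\varepsilon+\lambda^2\partial_xw^\varepsilon\big),\qquad
2Lu^\varepsilon-w^\varepsilon=\varepsilon_s\big(\partial_tw^\varepsilon+\partial_xv^\varepsilon\big).$$

Since $v^\varepsilon$ and $w^\varepsilon$ are uniformly bounded, both right sides tend to zero in distributions. Hence $\bar v=\varphi(\bar u)$ and $\bar w=2L\bar u$. This says that $\bar f=M(\bar u)$.

Take $g=M(\kappa)$ in (9), with $\kappa\in I$, and pass to the limit. By (7), the result is exactly the entropy inequality (1) for $\bar u$ and this $\kappa$.

For $\kappa<\alpha$, the entropy and the flux in (1) differ only by constants from those for $\kappa=\alpha$, because $\bar u\ge\alpha$. In the same way, the case $\kappa>\beta$ reduces to $\kappa=\beta$.

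So $\bar u$ is an entropy solution with datum $u^\circ$, and by Kruzhkov's theorem it is the only one, $U$. The relatively compact family $(f^\varepsilon)$ thus has the single limit point $M(U)$ as $\varepsilon\to(0,0)$, and therefore converges to it. This proves (ii). ∎
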